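\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate,times}

\newcommand{\rr}{\mathbb R}
\newcommand{\ev}{\mathbb E}
\newcommand{\nn}{\mathbb N}
\newcommand{\pp}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\hfill $\Box$}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{{\small\bf LARGE VOLATILITY-STABILIZED MARKETS VIA CONSERVATION LAWS}\footnote{{\it AMS subject classifications:} Primary 60J60; secondary 60K35, 91G80.\newline
{\it Keywords and phrases:} volatility-stabilized models, hydrodynamic limit, space-time harmonic functions, Laplace transform, squared Bessel processes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
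\maketitle

\begin{abstract}
We give a short proof of Shkolnikov's law of large numbers for volatility-stabilized markets, under the original assumptions. The limiting degenerate parabolic equation has an explicit family of conserved quantities, which the finite market conserves up to a vanishing error. This one family yields the convergence of the empirical measures uniformly in time, the uniqueness of the solution and the formula for its density. Neither a tightness argument on path space nor any theory of parabolic equations is needed.
\end{abstract}

\section{Introduction}

The volatility-stabilized models of Fernholz and Karatzas \cite{fk1}, \cite{fk2} describe an equity market in which small firms grow faster and fluctuate more than large ones. In a market of $N$ firms, the capitalizations form the $[0,\infty)^N$-valued weak solution of
\begin{equation}\label{sde}
dX_i(t)=\frac{\eta}{2}S(t)\,dt+\sqrt{X_i(t)S(t)}\;dW_i(t),\quad 1\leq i\leq N,
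\end{equation}
where $\eta>1$, $S=X_1+\dots+X_N$, and $W_1,\dots,W_N$ are independent standard Brownian motions. The solution is constructed in section 12 of \cite{fk2}.

\bigskip

Shkolnikov \cite{sh} found the large $N$ limit of this system. On the time scale $t/N$, the empirical measure of the capitalizations converges to the unique solution of a degenerate linear parabolic equation, and this solution consists of the marginal laws of a time-changed squared Bessel process. His proof establishes tightness on a space of measure-valued paths, derives the equation for the limit points, and then treats uniqueness by parabolic existence theory and the maximum principle. Cuchiero and Huber \cite{ch} follow the same plan for a model with common noise, which we do not consider, and obtain uniqueness from weighted Sobolev estimates. One could also approach the convergence through the representation of \eqref{sde} by independent squared Bessel processes run with a common random clock \cite{fk1}. That route calls for a law of large numbers on path space with dependent starting points, and it leaves the uniqueness to a separate argument.

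\bigskip

We obtain convergence and uniqueness together, from an explicit family of functions $h_c(t,x)$ which are exponential in $x$. The integral of $h_c(t,\cdot)$ is constant along every solution of the limiting equation. By It\^o's formula it is nearly constant along the empirical measure. Each $h_c$ is defined on the whole time interval, so Doob's inequality bounds the error at all times at once. On the other hand, at each fixed time these integrals give the Laplace transform on an interval, and so they determine the measure.

\bigskip

The ingredients have well-known precedents. Feller \cite{fe} solved the forward equation of the square-root diffusion by the Laplace transform and characteristics, and the $h_c$ correspond to classical exponential martingales of squared Bessel processes (see \cite{py} and chapter XI of \cite{ry}). Testing an empirical measure against solutions of the backward equation is known as the propagator method. Lu\c{c}on and Stannat \cite{ls}, for example, use it to prove convergence to an arbitrary solution of a mean-field equation, and hence uniqueness. For Dyson Brownian motion one similarly follows the Stieltjes transform along characteristics (see e.g.\ \cite{hl}). The contribution of this note is the observation that, for \eqref{sde}, these ideas reduce the entire theorem to the identity \eqref{harmonic} below and a few elementary estimates.

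\bigskip

Let $M_1(E)$ be the space of probability measures on $E=\rr$ or $E=[0,\infty)$, and fix any metric $d$ for weak convergence on $M_1(\rr)\supset M_1([0,\infty))$. We write $(\gamma,f)=\int f\,d\gamma$. Our hypothesis on the initial values is that of \cite{sh}.

\begin{assumption}\label{ass}
There is a $\lambda\in M_1([0,\infty))$ with mean $m_\lambda\in(0,\infty)$ such that the law of $\frac1N\sum_{i=1}^N\delta_{X_i(0)}$ tends weakly to $\delta_\lambda$. Moreover, $S(0)$ is square integrable for each $N$, and
\begin{equation}\label{moments}
\frac{\ev[S(0)]}{N}\rightarrow m_\lambda,\qquad \frac{\ev[S(0)^2]}{N^2}\rightarrow m_\lambda^2\qquad\text{as }N\rightarrow\infty.
\end{equation}
\end{assumption}

Fix $T>0$ and put
\[
Y_i(t)=X_i(t/N),\qquad \rho^N(t)=\frac1N\sum_{i=1}^N\delta_{Y_i(t)},\qquad t\in[0,T].
\]
Let $Q^N_T$ be the law of $\rho^N$ on $C([0,T],M_1(\rr))$, equipped with the uniform topology. Further, set
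\[
m(t)=m_\lambda e^{\eta t/2},\qquad J(t)=\int_0^t m(s)\,ds,\qquad \A g=\frac{\eta}{2}\,\partial_xg+\frac{x}{2}\,\partial_x^2g.
\]
The limiting Cauchy problem is
\begin{equation}\label{pde}
\frac{\partial\rho}{\partial t}=-\frac{\eta}{2}\,m(t)\,\frac{\partial\rho}{\partial x}+\frac12\,m(t)\,\frac{\partial^2(x\rho)}{\partial x^2},\qquad \rho(0)=\lambda.
\end{equation}
As in \cite{sh}, a \emph{distributional solution} is a path $\rho\in C([0,T],M_1([0,\infty)))$ such that
\begin{equation}\label{weak}
(\rho(t),g)=(\lambda,g)+\int_0^t m(s)\,(\rho(s),\A g)\,ds
\end{equation}
for all $t\in[0,T]$ and all Schwartz functions $g$ on $\rr$.

\begin{theorem}[Shkolnikov \cite{sh}]\label{main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[(a)]
\item The problem \eqref{pde} has exactly one distributional solution $\rho$, and $Q^N_T$ converges weakly to $\delta_\rho$. Equivalently, for every $\epsilon>0$,
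\begin{equation}\label{conv}
\lim_{N\rightarrow\infty}\pp\Big(\sup_{0\leq t\leq T}d(\rho^N(t),\rho(t))>\epsilon\Big)=0.
\end{equation}
\item Let $Z$ be the squared Bessel process with initial law $\lambda$ and dynamics
\[
dZ(t)=\frac{\eta}{2}\,dt+\sqrt{Z(t)}\;d\beta(t),
\]
where $\beta$ is a standard Brownian motion. Then $\rho(t)$ is the law of $Z(J(t))$ for every $t\in[0,T]$.
\item For $t\in(0,T]$, the measure $\rho(t)$ has the Lebesgue density
\[
y\mapsto\int_{[0,\infty)}\frac{2}{J(t)}\Big(\frac yx\Big)^{(\eta-1)/2}\exp\Big(-\frac{2(x+y)}{J(t)}\Big)I_{\eta-1}\Big(\frac{4\sqrt{xy}}{J(t)}\Big)\,\lambda(dx).
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[(1)]
\item In part (c), $I_{\eta-1}$ is the modified Bessel function of the first kind,
\begin{equation}\label{bessel}
I_{\eta-1}(z)=\sum_{k=0}^\infty\frac{(z/2)^{2k+\eta-1}}{k!\,\Gamma(k+\eta)},
\end{equation}
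and the integrand is extended to $x=0$ by continuity.
\item Besides basic stochastic calculus, we use two textbook facts. The first is Helly's selection theorem: every sequence in $M_1([0,\infty))$ has a subsequence converging vaguely (against continuous functions vanishing at infinity) to a measure of mass at most $1$, and the convergence is weak if that mass is $1$. The second is that the Laplace transform of a finite measure on $[0,\infty)$ is analytic on $(0,\infty)$ and determines the measure.
\item The proof never asks whether a particle visits $0$, and it does not use uniqueness for \eqref{sde}. It applies without change to every $\eta>0$ and to any non-negative weak solutions of \eqref{sde}.
\item Our argument also replaces a step that fails in the arXiv version of \cite{sh}; we have not compared the journal version. The uniqueness proof there (Proposition 2.4, step 2) writes an arbitrary product $l(t)r(x)$ of bump functions as $\partial_th-m\A h$, with $h$ compactly supported in $(0,T)\times\rr$. Integration by parts shows that such an expression has Lebesgue integral zero, so no such $h$ exists when $l$ and $r$ are non-negative and non-zero. The statement of the theorem is unaffected.
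\end{enumerate}

The proof occupies section 2. In section 2.1 we define the conserved quantities and estimate their variation in the finite market. In section 2.2 we deduce that a solution of \eqref{pde}, if there is one, is unique and satisfies \eqref{conv}. In section 2.3 we check that the laws of $Z(J(t))$ form a solution, and we read off their densities.

\section{Law of large numbers}

\subsection{Conservation laws}

For $c>J(T)$, $t\in[0,T]$ and $x\geq0$ define
\[
q_c(t)=\frac{2}{c-J(t)},\qquad h_c(t,x)=q_c(t)^\eta\,e^{-q_c(t)x}.
\]
Since $q_c'=mq_c^2/2$, we have
\begin{equation}\label{harmonic}
\partial_th_c=\frac m2\,(\eta q_c-xq_c^2)\,h_c=-m\,\A h_c.
\end{equation}
The range of $q_c$ is a compact subset of $(0,\infty)$. Hence $h_c$, $|\A h_c|$ and $\sqrt x\,|\partial_xh_c|$ are bounded on $[0,T]\times[0,\infty)$ by a constant $K_c$. We measure the failure of conservation by
\[
\Delta_c(t,\gamma)=\big|(\gamma,h_c(t,\cdot))-(\lambda,h_c(0,\cdot))\big|,\qquad \gamma\in M_1([0,\infty)).
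\]

\begin{prop}\label{particles}
For every $c>J(T)$,
\[
\lim_{N\rightarrow\infty}\ev\Big[\sup_{0\leq t\leq T}\Delta_c(t,\rho^N(t))\Big]=0.
\]
\end{prop}

\noindent{\it Proof.} 1) Let $m_N=\frac1N\sum_{i=1}^NY_i$. In terms of the independent Brownian motions $B_i(t)=\sqrt N\,W_i(t/N)$, the system \eqref{sde} reads
\begin{equation}\label{sdeY}
dY_i=\frac\eta2\,m_N\,dt+\sqrt{Y_i\,m_N}\;dB_i,\quad 1\leq i\leq N.
\end{equation}
As in \cite{sh}, we first compare $m_N$ with $m$. Summing \eqref{sdeY} over $i$ shows that $U=m_N/m$ is a continuous local martingale with $d\langle U\rangle=N^{-1}U^2\,dt$. So $e^{-t/N}U(t)^2$ is a non-negative local martingale with integrable initial value, which gives $\ev[U(t)^2]\leq e^{t/N}\ev[U(0)^2]$. Consequently, for $t\in[0,T]$,
\[
\ev\big[(U(t)-U(0))^2\big]\leq\ev[\langle U\rangle(T)]\leq(e^{T/N}-1)\,\ev[U(0)^2].
\]
Since $U(0)\rightarrow1$ in $L^2$ by \eqref{moments}, we obtain
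\begin{equation}\label{mean}
\lim_{N\rightarrow\infty}\;\sup_{0\leq t\leq T}\ev|m_N(t)-m(t)|=0.
\end{equation}

\noindent 2) It\^o's formula, \eqref{sdeY} and \eqref{harmonic} give
\[
d(\rho^N(t),h_c(t,\cdot))=(m_N(t)-m(t))\,(\rho^N(t),\A h_c(t,\cdot))\,dt+dM(t),
\]
where $M(0)=0$ and
\[
dM=\frac1N\sum_{i=1}^N\partial_xh_c(t,Y_i)\sqrt{Y_i\,m_N}\;dB_i,\qquad d\langle M\rangle\leq\frac{K_c^2}{N}\,m_N\,dt.
\]
By Doob's $L^2$ inequality, the expectation in the proposition is therefore at most
\[
\ev[\Delta_c(0,\rho^N(0))]+K_c\int_0^T\ev|m_N-m|\,dt+2K_c\Big(\frac1N\int_0^T\ev[m_N]\,dt\Big)^{1/2}.
\]
The first term tends to $0$ by Assumption \ref{ass}, because $\Delta_c(0,\cdot)$ is bounded, weakly continuous and zero at $\lambda$. The other two tend to $0$ by \eqref{mean}. \ep

\subsection{Identification of the limit}

For solutions of \eqref{pde} the conservation is exact.

\begin{lemma}\label{exact}
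If $\rho$ is a distributional solution of \eqref{pde}, then $\Delta_c(t,\rho(t))=0$ for all $c>J(T)$ and $t\in[0,T]$.
\end{lemma}

\noindent{\it Proof.} For $p>0$, the function $g_p(x)=p^\eta e^{-px}$ agrees on $[0,\infty)$ with a Schwartz function, so \eqref{weak} holds for it. Thus $F(t,p)=(\rho(t),g_p)$ has the partial derivatives
\[
\partial_tF=m(t)\,(\rho(t),\A g_p),\qquad \partial_pF=(\rho(t),\partial_pg_p).
\]
Both are jointly continuous, because $\rho$ is weakly continuous and the bounded continuous functions $\A g_p$ and $\partial_pg_p$ on $[0,\infty)$ depend continuously on $p$ in the supremum norm. Since $h_c(t,\cdot)=g_{q_c(t)}$, the chain rule and \eqref{harmonic} give
\[
\frac{d}{dt}(\rho(t),h_c(t,\cdot))=\frac{d}{dt}F(t,q_c(t))=\big(\rho(t),(m\A h_c+\partial_th_c)(t,\cdot)\big)=0.
\]
As $\rho(0)=\lambda$, the lemma follows. \ep

\begin{prop}\label{identification}
If $\rho$ is a distributional solution of \eqref{pde}, then it is the only one, and \eqref{conv} holds.
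\end{prop}

\noindent{\it Proof.} 1) Enumerate the rationals in $(J(T),\infty)$ as $c_1,c_2,\dots$, and fix $\epsilon>0$. We claim that there is an $n\in\nn$ such that, for all $t\in[0,T]$ and $\gamma\in M_1([0,\infty))$,
\begin{equation}\label{stable}
\sum_{k=1}^n\Delta_{c_k}(t,\gamma)\leq\frac1n\quad\Longrightarrow\quad d(\gamma,\rho(t))\leq\epsilon.
\end{equation}
Suppose not, and pick a counterexample $(t_n,\gamma_n)$ for each $n$. Along a subsequence, $t_n\rightarrow t$ and $\gamma_n$ converges vaguely to a finite measure $\gamma$. For each $k$ we have $\Delta_{c_k}(t_n,\gamma_n)\rightarrow0$, and $h_{c_k}(t_n,\cdot)$ converges uniformly to $h_{c_k}(t,\cdot)$, which vanishes at infinity. Together with Lemma \ref{exact} this gives
\[
(\gamma,h_{c_k}(t,\cdot))=(\lambda,h_{c_k}(0,\cdot))=(\rho(t),h_{c_k}(t,\cdot)),\quad k\in\nn.
\]
So the Laplace transforms of $\gamma$ and $\rho(t)$ agree at the points $q_{c_k}(t)$. These points are dense in a non-empty open interval, and hence $\gamma=\rho(t)$ by analyticity. In particular $\gamma$ has mass $1$, so $\gamma_n\rightarrow\rho(t)$ weakly along the subsequence. Since also $\rho(t_n)\rightarrow\rho(t)$, this contradicts $d(\gamma_n,\rho(t_n))>\epsilon$.

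\bigskip

\noindent 2) By \eqref{stable} and Markov's inequality,
\[
\pp\Big(\sup_{0\leq t\leq T}d(\rho^N(t),\rho(t))>\epsilon\Big)\leq n\sum_{k=1}^n\ev\Big[\sup_{0\leq t\leq T}\Delta_{c_k}(t,\rho^N(t))\Big].
\]
As $n$ does not depend on $N$, Proposition \ref{particles} yields \eqref{conv}. If $\widetilde\rho$ is another solution, then Lemma \ref{exact} and \eqref{stable} give $d(\widetilde\rho(t),\rho(t))\leq\epsilon$ for all $t$ and all $\epsilon>0$, so $\widetilde\rho=\rho$. \ep

\subsection{Stochastic representation and density of the limit}

\noindent{\it Proof of Theorem \ref{main} (a) and (b).} Let $\rho(t)$ be the law of $Z(J(t))$. By Proposition \ref{identification}, we only need to check that $\rho$ is a distributional solution. The paths of $Z$ are continuous and non-negative, so $\rho\in C([0,T],M_1([0,\infty)))$. If $g$ is a Schwartz function, then $\A g$ and $\sqrt x\,g'$ are bounded on $[0,\infty)$, and It\^o's formula gives
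\[
\ev[g(Z(J(t)))]=(\lambda,g)+\int_0^{J(t)}\ev[\A g(Z(u))]\,du.
\]
The substitution $u=J(s)$ turns this into \eqref{weak}. \ep

\bigskip

\noindent{\it Proof of Theorem \ref{main} (c).} Fix $t\in(0,T]$ and $p>0$, and put $\theta=2/J(t)$. We apply Lemma \ref{exact} with the time horizon $t$ in place of $T$ and with $c=J(t)+2/p$. Then $q_c(t)=p$ and $q_c(0)=\theta p/(\theta+p)$, so
\begin{align*}
\int_{[0,\infty)}e^{-py}\,\rho(t)(dy)
&=\Big(\frac{\theta}{\theta+p}\Big)^{\eta}\int_{[0,\infty)}\exp\Big(-\frac{\theta px}{\theta+p}\Big)\,\lambda(dx)\\
&=\int_{[0,\infty)}e^{-\theta x}\sum_{k=0}^\infty\frac{(\theta x)^k}{k!}\Big(\frac{\theta}{\theta+p}\Big)^{k+\eta}\lambda(dx).
\end{align*}
For $a>0$, the function $p\mapsto(\theta/(\theta+p))^a$ is the Laplace transform of the gamma density $\theta^ay^{a-1}e^{-\theta y}/\Gamma(a)$. By Tonelli's theorem and the uniqueness of Laplace transforms, $\rho(t)$ has the density
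\[
y\mapsto\int_{[0,\infty)}e^{-\theta(x+y)}\sum_{k=0}^\infty\frac{\theta^{2k+\eta}\,x^k\,y^{k+\eta-1}}{k!\,\Gamma(k+\eta)}\;\lambda(dx).
\]
By \eqref{bessel}, the series equals $\theta\,(y/x)^{(\eta-1)/2}I_{\eta-1}(2\theta\sqrt{xy})$ for $x,y>0$, and it is continuous at $x=0$. This is the asserted formula. \ep

\end{document}
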